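\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cd}{\circledast}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\tp}{\tilde p}
\newcommand{\td}{\tilde\partial}
\newcommand{\sG}{\mathsf G}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Product formulas for superconformal singular vectors]
{Superconformal singular vectors and Jack superpolynomials:
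product formulas and their proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2013, Alarie-V\'ezina, Desrosiers and Mathieu conjectured the expansion of the
positive-chirality Ramond singular vectors in Jack superpolynomials. We prove their
conjecture as a corollary of a simpler product formula, which covers both chiralities and
all Ramond Kac labels. We also state and prove a product formula for the Neveu-Schwarz
singular vectors.
\end{abstract}

\maketitle

\section{Introduction}

In the free-boson representation, the Virasoro singular vector with Kac labels $(r,s)$ is one
Jack polynomial, whose diagram is the $r\times s$ rectangle \cite{MY,AMOS}. For the $N=1$
superconformal algebra, Desrosiers, Lapointe and Mathieu found instead a sum of Jack
superpolynomials (sJacks), over diagrams that are self-complementary in that rectangle
\cite{DLMscft}. They conjectured the coefficients in the Neveu-Schwarz (NS) sector. The Ramond
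(R) sums are much longer. Their coefficients were conjectured by Alarie-V\'ezina, Desrosiers
and Mathieu \cite{ADM}, for positive chirality and odd $r$, and checked through level 15.
Even $r$ was reached there by a duality.

Two general formulas have been proved since. Blondeau-Fournier, Mathieu, Ridout and Wood
\cite{BMRW} used screening charges to express each singular vector through a differential
operator acting on one sJack. As they point out, their Jack parameter is not that of
\cite{DLMscft,ADM}, and their expansion coefficients are not known in general.\footnote{The
introduction of \cite{BV} credits \cite{BMRW} with proving sJack formulas of the kind
conjectured in \cite{DLMscft,ADM}. The formulas are different; see the comparison in
\cite[Section 1.3]{BMRW}.} Bershtein and Vargulevich \cite{BV} showed that each singular
vector becomes a single Uglov polynomial once the fermion is bosonized together with an
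auxiliary one, as conjectured for the NS sector in \cite{BBT}. Neither result gives the sJack
coefficients. To our knowledge, even the self-complementarity rule had remained unproved.

Our main result, Theorem \ref{thmR}, gives every R coefficient as a product of linear factors
and their inverses, for both chiralities and both parities of $r$. In a suitable
normalization, the circles of a diagram enter only through
\begin{equation}\label{Phi}
\Phi(z_1,\dots,z_m)=\prod_{i=1}^m\frac{z_i+(-1)^m\rho}{2z_i}\prod_{i<j}\frac{z_i-z_j}{z_i+z_j},
\qquad \rho=(-1)^s\,\frac{r\al+s}{2},
\end{equation}
where the $z_i$ are their contents, measured from the center of the rectangle. The conjecture
of \cite{ADM} follows (Corollary \ref{corADM}). Theorem \ref{thmNS} is the NS counterpart.

The proofs start from the known action of two fermionic operators on the sJacks
\cite{DLMclus}. We rewrite it in terms of one free fermion for each addable cell, normalized
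by Kerov's transition measure \cite{Kerov}. This structure is related to the
$\mathfrak{gl}_{1|1}$ Yangian and toroidal actions of \cite{GMT,KOS} and, for a single circle,
to the spectral theory of the Nazarov-Sklyanin Lax operator \cite{NS,MM}. What we add is a
short expression for $G_1$ in these terms and a set of linear equations satisfied by $\Phi$.
Together they reduce the singular-vector condition to a two-term recursion, which we solve.

Section \ref{Scorr} sets up the correspondences. The R formula is stated in Section
\ref{Sformula}, proved in Section \ref{Sproof} and compared with \cite{ADM} in Section
\ref{Sconj}. Section \ref{SNS} treats the NS sector. Notation for superpartitions and the
quoted properties of sJacks are in Appendix \ref{App}.

\section{Fundamental correspondences}\label{Scorr}

\subsection{Ramond generators as differential operators}

Let $[a_n,a_{n'}]=n\delta_{n+n',0}$ and $\{b_k,b_l\}=\delta_{k+l,0}$, with $k,l\in\mathbb Z$ in
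the R sector and $k,l\in\mathbb Z+\frac12$ in the NS sector. The operators
\begin{equation}\label{ff}
G_k=-2\gamma\big(k+\tfrac12\big)b_k+\sum_{n\in\mathbb Z}a_nb_{k-n}
\end{equation}
generate the superconformal algebra with $c=\frac32-12\gamma^2$. We let them act on the Fock
module with $a_0=\eta$, and we write
\begin{equation}
\gamma=\frac{\al-1}{2\sqrt\al},\qquad \eta=\gamma+\frac{u}{\sqrt\al}.
\end{equation}
The module with Kac labels $(r,s)$, denoted $\mathscr F_{r,s}$, has
\begin{equation}
u=\frac{r\al-s}{2}.
\end{equation}
It lies in the R sector when $r+s$ is odd. As in \cite{DLMscft,ADM}, singular vectors are
sought in $\mathscr F_{r,s}$; see \cite{IK} for the structure of these modules.

In all proofs $\al$ is positive and irrational. The resulting formulas extend to every $\al>0$
by continuity, and to every complex $\al\ne0$ at which their terms are regular.

Put $\partial_n=\partial/\partial p_n$ and $\td_n=\partial/\partial\tp_n$. Following
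\cite{DLMscft,ADM}, we identify the R Fock module with the space $\mathscr R$ of symmetric
superpolynomials by setting, for $n>0$,
\begin{gather}
a_{-n}=\frac{(-1)^{n-1}}{\sqrt\al}\,p_n,\qquad a_n=(-1)^{n-1}n\sqrt\al\,\partial_n,\label{amodes}\\
b_{-n}=\frac{(-1)^n}{\sqrt2}\,\tp_n,\qquad b_0=\frac{\tp_0+\td_0}{\sqrt2},\qquad
b_n=(-1)^n\sqrt2\,\td_n.\nonumber
\end{gather}
The level is the bosonic degree, and the chirality is $(-1)^m$, with $m$ the fermionic degree.
We shall use
\begin{align}
q&=\sum_{n\ge1}n\,\tp_{n-1}\partial_n,\nonumber\\
\Delta_u&=\sum_{l\ge0}\tp_l\Big(\big((\al-1)l-u\big)\td_l+\al\sum_{n=1}^{l}n\,\partial_n\td_{l-n}
+\sum_{n\ge1}p_n\td_{l+n}\Big).\label{Delta}
\end{align}
The large bracket equals $[\td_l,\Delta_u]$. For $\sG_k=(-1)^{k-1}\sqrt{2\al}\,G_k$,
substitution in \eqref{ff} gives\footnote{In the operators $\mathcal G_1$ and $\mathcal L_1$
printed in \cite{ADM}, the factor $n$ in front of $\partial_{n+1}$ should read $n+1$, as
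\eqref{amodes} shows.}
\begin{align}
\sG_0&=-u(\tp_0+\td_0)+\sum_{n\ge1}(\al n\,\tp_n\partial_n+2p_n\td_n)
=[\Delta_u,\tp_0]+2[\td_0,\Delta_u]+u\td_0,\label{G0}\\
\sG_1&=2(\al-1-u)\td_1+\al\,\partial_1\td_0+\al q+2\sum_{n\ge1}p_n\td_{n+1}
=2[\td_1,\Delta_u]-\al\,\partial_1\td_0+\al q.\label{G1}
\end{align}
The positive modes are generated by $G_1$ and $L_1=\frac12\{G_0,G_1\}$. Hence an eigenvector
of $\sG_0$ that is annihilated by $\sG_1$ is singular, and so are its two chiral components.

\subsection{Superpartitions as paths}

Give the upper left corner of the cell $(i,j)$ the coordinate
\begin{equation}
z=\al(j-1)-(i-1)-u .
\end{equation}
We denote a cell and this coordinate by the same letter. The lower right corner of the cell
$y$ is at $\hat y=y+\al-1$.

The \emph{path} of a superpartition $\La$ comes up the left edge of the quadrant, follows the
boundary of $\La^*$ while crossing each circled cell diagonally, and leaves along the top
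edge. Its steps go east ($\sE$), north ($\sN$) or diagonally ($\sD$), and they increase $z$ by
$\al$, $1$ and $\al+1$ respectively. A step $d$ starts at $d^-$ and ends at $d^+$. We call
$\sE$ and $\sD$ \emph{column steps}, and $\sN$ and $\sD$ \emph{row steps}. A box $t$ of $\La^*$
amounts to a column step $d_1$ and a later row step $d_2$, and its hook lengths \eqref{hooks}
are
\begin{equation}\label{hookpath}
h^\up_\La(t)=d_2^--d_1^-,\qquad h^\dn_\La(t)=d_2^+-d_1^+ .
\end{equation}

For a partition $\la$, let $\sA(\la)$ be the set of addable cells. Kerov's function
\cite{Kerov} is
\begin{equation}\label{K}
K_\la(z)=\frac{\prod_{y\ \mathrm{removable}}(z-\hat y)}{\prod_{x\in\sA(\la)}(z-x)}
=\sum_{x\in\sA(\la)}\frac{\tau^\la_x}{z-x}.
\end{equation}
Its zeros and poles are distinct vertices of the path, so these residues are nonzero. We set
$\tau^\la_x=0$ for $x\notin\sA(\la)$. For any vertex $v$ of the path, telescoping gives
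\begin{equation}\label{Kpath}
K_\la(z)=\frac1{z-v}\prod_{\substack{\sE\text{ steps }d\\ \text{before }v}}\frac{z-d^+}{z-d^-}
\prod_{\substack{\sN\text{ steps }d\\ \text{after }v}}\frac{z-d^-}{z-d^+}.
\end{equation}
If $\mu=\la-y$ is obtained by removing the box $y$, then
\begin{equation}\label{Kratio}
\frac{K_\mu(z)}{K_\la(z)}=\frac{(z-y-\al)(z-y+1)}{(z-y)(z-\hat y)}=1-\al e(z),
\qquad e(z)=\frac1{(z-y)(z-\hat y)}.
\end{equation}
Thus $\tau^\mu_x=(1-\al e(x))\tau^\la_x$ for $x\in\sA(\la)$. Since $K_\emptyset=1/(z+u)$, it
also follows that $K_\la(z)=z^{-1}-uz^{-2}+O(z^{-3})$.

\subsection{sJacks as free-fermion states}

Let $c^\up_\La$ and $c^\dn_\La$ be the products of the upper and lower hook lengths over the
boxes of $\La^*$. If $\La^*=\la$ and the circles of $\La$ are $z_1>\dots>z_m$, set
\begin{equation}\label{basis}
\ket{z_1,\dots,z_m}_\la=P_\La/c^\up_\La ,
\end{equation}
and extend this symbol antisymmetrically. For fixed $\la$, these states span a subspace
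$\mathscr R_\la$. For $x\in\sA(\la)$, define fermions on $\mathscr R_\la$ by
\[
\psi_x\ket Z_\la=\ket{x,Z}_\la,\qquad \psi^*_x\ket\emptyset_\la=0,\qquad
\{\psi^*_x,\psi_{x'}\}=\tau^\la_x\,\delta_{x,x'} .
\]
For a function $g(z)$, write $\psi[g]=\sum_xg(x)\psi_x$ and $\psi^*[g]=\sum_xg(x)\psi^*_x$.

\begin{lemma}\label{lemfer}
We have $\tp_0=\psi[1]$ and $\td_0=\psi^*[1]$. Moreover,
\[
\Delta_u\ket Z_\la=(z_1+\dots+z_m)\ket Z_\la,\qquad
\al q\,\ket Z_\la=\sum_y\ket{y,Z}_{\la-y},
\]
where $y$ runs over the removable boxes of $\la$ such that $Z\subset\sA(\la-y)$.
\end{lemma}

\begin{proof}
The formulas for $\tp_0$ and $\Delta_u$ restate \eqref{p0} and \eqref{eig}. By \eqref{norm},
the state \eqref{basis} has squared norm $\al^m/(c^\up_\La c^\dn_\La)$. The formula for $q$ is
then the adjoint of \eqref{qperp}. Likewise, the adjoint of \eqref{p0} shows that $\td_0$ turns
$\Om$ into $\La$ by removing a circle $x$, with the fermionic sign and the coefficient
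\[
\frac{c^\up_\La c^\dn_\La}{c^\up_\Om c^\dn_\Om}
=\prod_{\substack{\sN\text{ steps }d\\ \text{after }x}}\frac{d^--x}{d^+-x}
\prod_{\substack{\sE\text{ steps }d\\ \text{before }x}}\frac{x-d^+}{x-d^-}.
\]
Here the steps are those of $\la$. Indeed, the circle $x$ raises the upper hooks in its column
by $1$ and the lower hooks in its row by $\al$, and no other circle affects these hooks. By
\eqref{Kpath} with $v=x$, the product is $\tau^\la_x$.
\end{proof}

In particular $[\Delta_u,\psi[g]]=\psi[zg]$ and $[\psi^*[g],\Delta_u]=\psi^*[zg]$, so that
\eqref{G0} becomes
\begin{equation}\label{G0fer}
\sG_0=\psi[z]+\psi^*[2z+u].
\end{equation}

\section{General formula for the Ramond singular vectors}\label{Sformula}

\subsection{Self-complementary diagrams}

Let $r,s\ge1$. The rectangle with $r$ columns and $s$ rows has its center at $z=0$, and its
lower left and upper right corners at $-|\rho|$ and $|\rho|$. Its half-turn
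$\sigma(i,j)=(s+1-i,r+1-j)$ sends the cell $y$ to the cell $-\hat y$.

Call $\La$ \emph{self-complementary} if $\La^\cd$ fits in the rectangle and
$\sigma(\La^\cd)$ is the complement of $\La^*$. Equivalently, the part of the path between
$-|\rho|$ and $|\rho|$ is invariant under the half-turn. For an ordinary partition this is the
usual notion. The nonnegative vertices of that part,
\[
\zeta_0<\zeta_1<\dots<\zeta_n=|\rho| ,
\]
define the \emph{half-path}. If $r$ and $s$ are even, then $\zeta_0=0$. Otherwise there is a
central step from $-\zeta_0$ to $\zeta_0$. It is $\sE$ if only $r$ is odd, $\sN$ if only $s$ is
odd, and $\sD$ if both are odd.

For self-complementary $\La$, we define
\begin{gather}
\Col(\La)=\{(i,j)\in\La^*:(s+1-i,j)\in\La^*\},\nonumber\\
\Row(\La)=\{(i,j)\in\La^*:(i,r+1-j)\in\La^*\},\nonumber\\
H(\La)=\prod_{t\in\Col(\La)}h^\dn_\La(t)\prod_{t\in\Row(\La)}h^\up_\La(t).\label{H}
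\end{gather}
When there are no circles, each box lies in exactly one of the two sets. They then consist of
the columns and the rows inserted in the recursive construction of \cite{ADM}.

\subsection{The explicit formula}

\begin{theorem}\label{thmR}
Let $r+s$ be odd and $\al>0$. Suppose that $\la=\La^*$ is self-complementary, with half-path
$\zeta_0<\dots<\zeta_n$, and that $\La$ has circles $z_1>\dots>z_m$. Set
\begin{equation}\label{main}
v_\La=\frac{w_\la}{c^\up_\La}\,\Phi(z_1,\dots,z_m),\qquad
w_\la=\frac{H(\la)}{\prod_{k=1}^n(\zeta_{k-1}+\zeta_k)},
\end{equation}
with $\Phi$ as in \eqref{Phi}. Let $F^\pm_{r,s}$ be the sum of $v_\La P_\La$ over all such
$\La$ with $(-1)^m=\pm1$. Then $F^+_{r,s}$ and $F^-_{r,s}$ are nonzero singular vectors of level
$rs/2$ in $\mathscr F_{r,s}$, and
\begin{equation}\label{G0F}
G_0F^\pm_{r,s}=\frac{\rho}{\sqrt{2\al}}\,F^\mp_{r,s}.
\end{equation}
\end{theorem}

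No denominator in \eqref{main} vanishes for $\al>0$ (see Section \ref{Scircles}). Hence
$v_\La=0$ exactly when there is a circle at $-(-1)^m\rho$. This is the cell $(s+1,1)$ if $m+s$
is even and the cell $(1,r+1)$ if $m+s$ is odd. For even $m$ and $s$, this is the rule
$\ell(\La)\le s$ of \cite{ADM}.

For even $m$, Schur's Pfaffian identity gives
$\Phi(z_1,\dots,z_m)=\mathrm{Pf}\big(\Phi(z_i,z_j)\big)$. The positive-chirality vector is
therefore a sum of Gaussian states, one for each self-complementary partition:
\begin{equation}
F^+_{r,s}=\sum_\la\frac{w_\la}{c^\up_\la}\,
\exp\Big(\sum_{x>x'}\Phi(x,x')\,\psi_x\psi_{x'}\Big)P_\la .
\end{equation}

\subsection{Illustrations}

\subsubsection{The case $r=1$}
The only self-complementary partition is $(1^{s/2})$, with addable cells $\rho$ and $-\al/2$.
The lower circle multiplies $c^\up$ by $(\al+s/2)/\al$, while
$\Phi(\rho,-\al/2)=-(\al+s/2)/\al$ and $\Phi(\rho)=0$. Hence
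\[
F^+_{1,s}\propto P_{(1^{s/2})}-P_{(1,0;1^{s/2-1})},\qquad F^-_{1,s}\propto P_{(0;1^{s/2})}.
\]

\subsubsection{The case $(r,s)=(5,2)$}
The half-path of $\la=(4,1)$ is $\sE\sN\sE$, and the sums $\zeta_{k-1}+\zeta_k$ are $2\al$,
$3\al+1$ and $4\al+2$. The set $\Col(\la)$ is the first column. The addable cells are
$\frac32\al+1$, $-\frac32\al$ and $-\rho$. Since $1/v_{(5)}=8\al^2(5\al+1)$, we find
\begin{gather*}
\frac{v_{(4,1)}}{v_{(5)}}=\frac{2(3\al+2)(5\al+1)}{(2\al+1)(3\al+1)(4\al+1)},\\
\frac{v_{(4,1;)}}{v_{(4,1)}}=-\frac{2(\al+1)(2\al+1)}{3\al+2},\qquad
\frac{v_{(4;1)}}{v_{(4,1)}}=-\frac{\al}{3\al+2}.
\end{gather*}
The first two ratios agree with the vector displayed in \cite[Section 4]{ADM}. The third gives
a coefficient of the negative-chirality vector.

\section{Proof of the general formula}\label{Sproof}

\subsection{The action of $G_1$}

We have $\partial_1=\{q,\td_0\}$ and $\td_1=[\partial_1,[\td_0,\Delta_u]]$. So by \eqref{G1} and
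Lemma \ref{lemfer}, $\sG_1$ maps $\mathscr R_\la$ into the sum of the spaces
$\mathscr R_{\la-y}$. Fix $\mu=\la-y$, and let $e(z)$ be as in \eqref{Kratio}. Define
$\iota:\mathscr R_\la\to\mathscr R_\mu$ by $\iota\ket Z_\la=\ket Z_\mu$ if $Z\subset\sA(\mu)$,
and $\iota\ket Z_\la=0$ otherwise. Put
\[
Q=\psi_y\,\iota,\qquad X=\tau^\mu_y\,\iota+\al\,Q\,\psi^*[e].
\]

\begin{lemma}\label{lemG1}
For any $u$ and any $\la$, the component of $\sG_1$ from $\mathscr R_\la$ to $\mathscr R_\mu$ is
\begin{equation}\label{G1block}
Q+X\,\psi^*\Big[\frac{z+\hat y}{z-\hat y}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Every addable cell of $\mu$ other than $y$ is addable to $\la$, and
$\tau^\mu_x=(1-\al e(x))\tau^\la_x$ on $\sA(\la)$. For polynomial $g$, this gives
\begin{equation}\label{inter}
\psi^*[g]\,\iota=\iota\,\psi^*[g(1-\al e)],\qquad
\psi^*[g]\,Q=g(y)\tau^\mu_y\,\iota-Q\,\psi^*[g(1-\al e)].
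\end{equation}
The component of $\al q$ is $Q$. Taking $g=1$ shows that the component of $\al\partial_1$ is
$X$.

Let $\Gamma=\psi^*[(z-y)e]=\psi^*[1/(z-\hat y)]$. Taking $g=z$ and using $\psi^*[e]^2=0$, we get
\[
\psi^*[z]\,X=\tau^\mu_y\,\iota\,\psi^*[z-\al(z-y)e]+\al\,Q\,\psi^*[e]\,\psi^*[z(1-\al e)]
=X\big(\psi^*[z]-\al\Gamma\big).
\]
So the component of $\td_1=[\partial_1,\psi^*[z]]$ is $X\Gamma$.

Next, $[\iota,\Delta_u]=0$ and $[Q,\Delta_u]=-yQ$, whence $[X,\Delta_u]=\al Q\Gamma$. Since
$\Gamma^2=0$, the component of $[\td_1,\Delta_u]$ is $X\psi^*[z/(z-\hat y)]$. Substitution in
\eqref{G1} yields \eqref{G1block}.
\end{proof}

\subsection{The dependence on the circles}\label{Scircles}

In this subsection $r+s$ is odd and $\la$ is self-complementary. The half-turn exchanges the
addable and removable corners in the interior of the path. The first and last steps within the
rectangle have the same type, so exactly one endpoint, $x_0=\pm\rho$, is addable. Therefore
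\begin{equation}\label{Ksym}
K_\la(z)=\frac1{z-x_0}\prod_{x\in\sA(\la)\setminus\{x_0\}}\frac{z+x}{z-x},\qquad
K_\la(z)K_\la(-z)=\frac1{\rho^2-z^2},\qquad K_\la(0)=\frac1\rho .
\end{equation}
For the last equality, use \eqref{Kpath} with $v=|\rho|$: at $z=0$ the factors of mirror steps
cancel, and a central $\sE$ step contributes $-1$. The negative of an addable corner is never
addable, so $x+x'\ne0$ for all $x,x'\in\sA(\la)$, including $x=x'$. We may thus define
\[
\ket\Phi_\la=\sum_{Z\subset\sA(\la)}\Phi(Z)\ket Z_\la ,
\]
where each term is independent of the order chosen on $Z$.

Fix a list $Z=(z_1,\dots,z_m)$ of distinct addable cells, and put
\[
\bar\rho=(-1)^{m+1}\rho,\qquad \Sigma=\sum_iz_i,\qquad \Pi_Z(z)=\prod_i\frac{z-z_i}{z+z_i}.
\]
Let $\Psi(Z)$ be the product \eqref{Phi} with $\bar\rho$ in place of $(-1)^m\rho$. Writing
$Z_i$ for $Z$ without $z_i$, we have
\begin{equation}\label{PhiPsi}
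\begin{gathered}
\Phi(z,Z)=\frac{z+\bar\rho}{2z}\,\Pi_Z(z)\Psi(Z),\qquad
\Psi(Z)=(-1)^{i-1}\frac{z_i+\bar\rho}{2z_i}\,\Pi_{Z_i}(z_i)\Phi(Z_i),\\
\bar\rho\,\Pi_Z(\bar\rho)\Psi(Z)=-\rho\,\Phi(Z).
\end{gathered}
\end{equation}

Consider $I(z)=K_\la(z)\Phi(z,Z)$. The coefficient of $\ket Z_\la$ in $\psi^*[g]\ket\Phi_\la$
is the sum of the residues of $gI$ on $\sA(\la)\setminus Z$. The function $I$ has no pole at
$-z_i$. Indeed, if $z_i\ne x_0$, then $K_\la$ vanishes there. If $z_i=x_0=\bar\rho$, then
$z+\bar\rho$ vanishes there. If $z_i=x_0=-\bar\rho$, then $\Psi(Z)=0$. So the only possible pole
of $I$ outside $\sA(\la)\setminus Z$ is a simple one at $0$, and
\begin{equation}\label{Idata}
\Res_{z=0}I=-\frac{\Psi(Z)}2,\qquad
I(z)=\frac{\Psi(Z)}2\Big(\frac1z+\frac{\bar\rho-u-2\Sigma}{z^2}+O(z^{-3})\Big).
\end{equation}
Also, $I(-x)=0$ for every addable $x\ne x_0$ that is not in $Z$.

\begin{lemma}\label{lemPhi}
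We have $\sG_0\ket\Phi_\la=-\rho\ket\Phi_\la$. For every addable $x\ne x_0$,
\begin{equation}\label{annih}
\tau^\la_x\,\psi^*\Big[\frac{z-x}{z+x}\Big]\ket\Phi_\la=-\psi_x\ket\Phi_\la .
\end{equation}
\end{lemma}

\begin{proof}
We compare coefficients of $\ket Z_\la$. By \eqref{Idata}, the term $\psi^*[2z+u]$ of
\eqref{G0fer} contributes $(\bar\rho-2\Sigma)\Psi(Z)$. By \eqref{PhiPsi}, the term $\psi[z]$
contributes
\begin{align*}
\sum_i(-1)^{i-1}z_i\Phi(Z_i)&=\Psi(Z)\sum_i\Res_{z=z_i}\frac{z}{(z+\bar\rho)\Pi_Z(z)}\\
&=\big(2\Sigma-\bar\rho+\bar\rho\,\Pi_Z(\bar\rho)\big)\Psi(Z)
=(2\Sigma-\bar\rho)\Psi(Z)-\rho\,\Phi(Z).
\end{align*}
The two ends of this chain are equal as rational functions of $Z$, so they also agree when some
$z_i=-\bar\rho$. Adding the contributions proves the first claim.

For the second, let $g=(z-x)/(z+x)$. The residue of $gI$ at $0$ and its coefficient of $1/z$ at
infinity both equal $\Psi(Z)/2$. The required sum of residues is therefore $-\Res_{z=-x}gI$.
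If $x\notin Z$, this vanishes because $I(-x)=0$. If $Z=(x,Z')$, then \eqref{PhiPsi} and
$\Pi_{Z'}(x)\Pi_{Z'}(-x)=1$ give
\[
\Res_{z=-x}gI=4x^2K_\la'(-x)\,\frac{x-\bar\rho}{2x}\,\frac{x+\bar\rho}{2x}\,\Phi(Z')
=(x^2-\rho^2)K_\la'(-x)\,\Phi(Z').
\]
Letting $z\to x$ in the second identity of \eqref{Ksym} shows that
$(x^2-\rho^2)K_\la'(-x)=1/\tau^\la_x$. This proves \eqref{annih}.
\end{proof}

\subsection{The dependence on the boxes}

The next lemma holds for any parities of $r$ and $s$, and it will serve in both sectors.

\begin{lemma}\label{lemflip}
Let $\La$ be self-complementary, with $\La^*=\mu$. Suppose that its half-path has a $\sD$ step
starting at $\zeta$. This step and its mirror image cross the circles $y=\zeta+1$ and
$y'=-\zeta-\al$. Let $\La_y$ be obtained by turning $y$ into a box and erasing $y'$, and define
$\La_{y'}$ with the roles exchanged. Then, with $\kappa=2\zeta+\al+1$,
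\begin{equation}\label{flip}
\frac{H(\La_y)}{H(\La)}=2\kappa(\zeta+\al)\,\tau^\mu_{y'},\qquad
\frac{H(\La_{y'})}{H(\La)}=2\kappa(\zeta+1)\,\tau^\mu_y .
\end{equation}
\end{lemma}

\begin{proof}
For a vertex $\xi$ of the half-path, let $U_\xi(z)$ and $V_\xi(z)$ be the products of $z-d^-$
over the column steps and the row steps, respectively, that lie in $[-\xi,\xi]$. A box
$(d_1,d_2)$ is in $\Row$ when $d_2$ is a half-path step, starting at some $\xi$, and $d_1$ lies
in $[-\xi,\xi]$. It is in $\Col$ when $d_1$ is the mirror image of such a step and $d_2$ lies in
$[-\xi,\xi]$. By \eqref{hookpath} and the symmetry of the path,
\begin{equation}\label{Hsteps}
H=\prod_{\text{row steps}}U_\xi(\xi)\prod_{\text{column steps}}V_\xi(\xi),
\end{equation}
where the steps run over the half-path and $\xi$ is the starting point of each. Write
$U=U_\zeta$ and $V=V_\zeta$. Call \emph{outer} the half-path steps after the given $\sD$ step,
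and set
\[
W(z)=\prod_{\text{outer row steps}}\frac{\xi-z}{\xi+1-z}
\prod_{\text{outer column steps}}\frac{\xi+z}{\xi+\al+z}.
\]

In $\La_y$ the $\sD$ step is replaced by $\sE\sN$. The starting point of one column step moves
from $y'-1$ to $y'$, and that of one row step moves from $-y'-\al$ to $-y'$. So the outer
factors in \eqref{Hsteps} are multiplied by $W(y')$. The factor $U(\zeta)V(\zeta)$ of the $\sD$
step becomes $V(\zeta)\cdot2\al(\zeta+\al)U(\zeta+\al)$. In $\La_{y'}$ the replacement is
$\sN\sE$. The outer factors are then multiplied by $W(y)$, and $U(\zeta)V(\zeta)$ becomes
$U(\zeta)\cdot2(\zeta+1)V(\zeta+1)$. Hence
\begin{equation}\label{Hratio}
\frac{H(\La_y)}{H(\La)}=2\al(\zeta+\al)\frac{U(\zeta+\al)}{U(\zeta)}W(y'),\qquad
\frac{H(\La_{y'})}{H(\La)}=2(\zeta+1)\frac{V(\zeta+1)}{V(\zeta)}W(y).
\end{equation}

On the other hand, by \eqref{Kpath}, $(z-|\rho|)K_\mu(z)$ is the product of
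$(z-d^+)/(z-d^++\al)$ over the column steps of $\La$ in the rectangle. The steps in
$[-\zeta,\zeta]$ contribute
\[
J(z)=\frac{U(-z)}{U(-z-\al)}=\frac{z-\zeta}{z+\zeta}\,\frac{V(z)}{V(z-1)} .
\]
The first form uses the symmetry of the path, and the second follows by telescoping. An outer
step $d$ and its mirror image contribute $(d^+-z)/(d^--z)$ times the factors of $d$ in $W(z)$,
as one checks for each of the three types of step. These fractions telescope. Including the two
$\sD$ steps, we obtain
\[
K_\mu(z)=\frac{z+\zeta}{(z-y)(z-y')}\,J(z)\,W(z).
\]
Since $y-y'=\kappa$, the residues are
\[
\tau^\mu_{y'}=\frac\al\kappa\,\frac{U(\zeta+\al)}{U(\zeta)}W(y'),\qquad
\tau^\mu_y=\frac1\kappa\,\frac{V(\zeta+1)}{V(\zeta)}W(y).
\]
Comparison with \eqref{Hratio} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thmR}}

Let $F=F^+_{r,s}+F^-_{r,s}=\sum_\la w_\la\ket\Phi_\la$. Lemma \ref{lemPhi} gives
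$\sG_0F=-\rho F$, which is \eqref{G0F}. The vector $F^+_{r,s}$ is nonzero because $w_\la>0$,
and then so is $F^-_{r,s}$. It remains to show that $\sG_1F=0$.

Let $\la$ be self-complementary, $\mu=\la-y$ and $y'=\sigma y=-\hat y$. The cell $y'$ is
addable to $\la$ and differs from $x_0$. By Lemma \ref{lemG1} and \eqref{annih}, the component
of $\sG_1\ket\Phi_\la$ in $\mathscr R_\mu$ is
\begin{equation}\label{Theta}
\Big(Q-\frac{X\psi_{y'}}{\tau^\la_{y'}}\Big)\ket\Phi_\la=\frac{\Theta}{\tau^\la_{y'}},\qquad
\Theta=\big(\tau^\mu_{y'}Q-\tau^\mu_y\,\iota\,\psi_{y'}+\al\,Q\,\psi_{y'}\psi^*[e]\big)\ket\Phi_\la .
\end{equation}
Here we anticommuted $\psi^*[e]$ with $\psi_{y'}$ and used \eqref{Kratio}.

The diagram $\mu$ contains one cell of each pair $\{t,\sigma t\}$ except $\{y,y'\}$. So the only
self-complementary partitions containing $\mu$ are $\la$ and, if $y'\in\sA(\mu)$, the partition
$\nu=\mu+y'$. If $y'\notin\sA(\mu)$, then $\tau^\mu_{y'}=0$ and $\iota\,\psi_{y'}=0$. Thus
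$\Theta=0$, as required.

Suppose now that $y'\in\sA(\mu)$, and let $Z\subset\sA(\mu)\setminus\{y,y'\}$. The function
$\al eI$ is $O(z^{-3})$ at infinity, and it is regular at $\hat y=-y'$ because $I(-y')=0$. Its
residue at $y$ is $-\tau^\mu_y\Phi(y,Z)$, since $\al eK_\la=K_\la-K_\mu$. Its residue at $0$ is
$\al\Psi(Z)/(2yy')$. These expressions are finite because $y$ and the cells of $Z$ are addable
to $\nu$. The coefficient of $\ket Z_\la$ in $\al\psi^*[e]\ket\Phi_\la$ is minus the sum of the
two residues. Therefore
\begin{align*}
\Theta={}&\sum_Z\Phi(Z)\big(\tau^\mu_{y'}\ket{y,Z}_\mu-\tau^\mu_y\ket{y',Z}_\mu\big)\\
&+\sum_Z\Big(\tau^\mu_y\Phi(y,Z)+\tau^\mu_{y'}\Phi(y',Z)-\frac{\al\Psi(Z)}{2yy'}\Big)\ket{y,y',Z}_\mu .
\end{align*}
This expression is antisymmetric in $y$ and $y'$. The partition $\nu$ therefore contributes
$-\Theta/\tau^\nu_y$, and the component of $\sG_1F$ in $\mathscr R_\mu$ vanishes provided that
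\begin{equation}\label{twoterm}
\frac{w_\la}{w_\nu}=\frac{\tau^\la_{y'}}{\tau^\nu_y}.
\end{equation}

We may assume $y>y'$. The superpartition with boxes $\mu$ and circles $y,y'$ is
self-complementary, so Lemma \ref{lemflip} applies with $\La_y=\la$ and $\La_{y'}=\nu$. The
half-paths of $\la$ and $\nu$ differ in one vertex, which is $\zeta+\al$ for $\la$ and
$\zeta+1$ for $\nu$. Hence
\[
\frac{w_\la}{w_\nu}=\frac{(\zeta+\al)\,\tau^\mu_{y'}}{(\zeta+1)\,\tau^\mu_y}\cdot
\frac{(2\zeta+1)(2\zeta+\al+2)}{(2\zeta+\al)(2\zeta+2\al+1)} .
\]
By \eqref{Kratio},
\[
\tau^\la_{y'}=\frac{2\kappa(\zeta+\al)\,\tau^\mu_{y'}}{(2\zeta+\al)(2\zeta+2\al+1)},\qquad
\tau^\nu_y=\frac{2\kappa(\zeta+1)\,\tau^\mu_y}{(2\zeta+1)(2\zeta+\al+2)} .
\]
This proves \eqref{twoterm} and the theorem. \qed

\section{Recovering the conjectured coefficients}\label{Sconj}

Let $r$ be odd and $s$ even. We first recall the conjecture of \cite[Section 3]{ADM}. It
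concerns the $\La$ with $\la=\La^*$ self-complementary, $m$ even and $\ell(\La)\le s$. Let $S$
be the set of circles, and put $\tilde r_j=r-2(j-1)$ and $\tilde s_i=s-2(i-1)$. The conjectured
coefficient is a product $\epsilon BC$, in which
\begin{gather*}
B=\prod_{\substack{t=(i,j)\in\la\\ l_\la(t)+1=\tilde s_i}}\Big(f(\tilde r_j,\tilde s_i)
\prod_{i'=i}^{\la'_j}\frac{h^\dn_\La(i',j)}{h^\up_\La(i',j)}\Big),\\
f(a,b)=\frac{(a-1)\al}{(a-1)\al+b}\prod_{\substack{0<k<b\\ k\text{ odd}}}\frac{a\al+k}{(a-2)\al+k}.
\end{gather*}
Each box $t=(i,j)$ with $a_\la(t)+1=\tilde r_j$ defines two cells,
$\vartriangle_t=(i,j+\tilde r_j)$ and $\triangledown_t=(i-1+\tilde s_i,j)$, both of degree
$\tilde r_j\tilde s_i/2$. The $\al$-distance of \cite{ADM} is the absolute difference of our
coordinates. With $[\,\cdot\,]$ equal to $1$ for a true statement and $0$ otherwise, the factor
$C$ thus reads
\[
C=\prod_t\prod_x\left|\frac{{\vartriangle_t}-x-1}{\triangledown_t-x}\right|^{[\triangledown_t\notin S]}
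\left|\frac{\triangledown_t-x-1}{{\vartriangle_t}-x}\right|^{[{\vartriangle_t}\notin S]},
\]
where $x$ runs over the circles in columns $j,\dots,j+\tilde r_j-1$, and factors with exponent
$0$ are omitted. Finally, $\epsilon=(-1)^{\binom m2+\binom{n_+}2+p}$. Here $n_+$ counts the
circled $\vartriangle$, and $p$ counts the circled pairs $(\vartriangle,\triangledown)$ in which
$\vartriangle$ has strictly smaller degree.

\begin{corollary}\label{corADM}
The conjecture of \cite{ADM} holds. More precisely, $\epsilon BC=M_{r,s}\,v_\La$, where
\[
M_{r,s}=\prod_{j=1}^{(r-1)/2}(2j\al)\prod_{\substack{0<k<s\\ k\text{ odd}}}(r\al+k).
\]
\end{corollary}

\begin{proof}
We have seen that the selection rules agree. The hook ratios in $B$ run exactly over
$\Col(\la)$. The factors $f(a,b)$ correspond to the $\sE$ steps of the half-path of $\la$, a
step ending at $(a\al+b)/2$ giving $f(a,b)$. Steps with $b=0$ may be included, since
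$f(a,0)=1$.

For such an $\sE$ step, $d^-+d^+=(a-1)\al+b$. An $\sN$ step of the half-path has
$d^-+d^+=a'\al+k$ with $k$ odd. The factors with this $k$ come from the later $\sE$ steps, and
they telescope to $(r\al+k)/(a'\al+k)$. So the product of the $f$'s is
$M_{r,s}/\prod_k(\zeta_{k-1}+\zeta_k)$. It remains to prove that
\begin{equation}\label{toprove}
\Phi(z_1,\dots,z_m)=\epsilon\,C\prod_{t\in\Col(\la)}\frac{h^\dn_\La(t)}{h^\dn_\la(t)}
\prod_{t\in\Row(\la)}\frac{h^\up_\La(t)}{h^\up_\la(t)} .
\end{equation}

The boxes $t$ in $C$ are $(i,r+1-\la_i)$ with $i\le s/2$. They correspond to the $\sN$ steps of
the half-path. If the step starts at $\xi$, then ${\vartriangle_t}=\xi+1$ and
$\triangledown_t=-\xi$, and the column condition on $x$ is $\xi\ge|x|$. Every positive circle is
a $\vartriangle$ and every negative circle is a $\triangledown$.

Fix a circle $x$. By \eqref{hookpath}, it contributes one hook ratio to \eqref{toprove} for each
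half-path step starting at some $\xi\ge|x|$. This ratio is $(\xi+\al+x)/(\xi+x)$ for an $\sE$
step and $(\xi+1-x)/(\xi-x)$ for an $\sN$ step. For an $\sN$ step, $C$ supplies in addition
\[
\Big(\frac{\xi-x}{\xi+x}\Big)^{[-\xi\notin S]}\Big(\frac{\xi+1+x}{\xi+1-x}\Big)^{[\xi+1\notin S]}.
\]
If all exponents were $1$, each step $d$ would give $(d^++x)/(d^-+x)$. For $x>0$ these fractions
telescope to $(\rho+x)/(2x)$. For $x<0$ the first step is an $\sN$ step with $-\xi=x\in S$. This
replaces its denominator $\xi+x$ by $\xi-x$, and the product is $(\rho+x)/(2|x|)$. Every other
exponent $0$ is due to a circle $x'$ with $|x'|>|x|$, and each such circle multiplies the result
by $|x'-x|/|x'+x|$. So \eqref{toprove} holds in absolute value.

The degree increases strictly with $\xi$. Hence $p$ counts the pairs of circles of opposite signs
whose sum is negative. With $n_-=m-n_+$, the sign of $\Phi$ is therefore
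$(-1)^{n_-+\binom{n_-}2+p}$. This equals $\epsilon$, because
$\binom m2=\binom{n_+}2+\binom{n_-}2+n_+n_-$ and $n_+\equiv n_-\pmod2$.
\end{proof}

\section{The Neveu-Schwarz sector}\label{SNS}

As in \cite{DLMscft}, we keep \eqref{amodes} and set, for $l\ge0$,
\[
b_{-l-1/2}=\frac{(-1)^l}{\sqrt\al}\,\tp_l,\qquad b_{l+1/2}=(-1)^l\sqrt\al\,\td_l .
\]
The level of $P_\La$ is now $(|\La^*|+|\La^\cd|)/2$.

\begin{theorem}\label{thmNS}
Let $r+s$ be even and $\al>0$. Then
\begin{equation}\label{mainNS}
F_{r,s}=\sum_{\La\ \text{self-complementary}}\Big(\frac{2(-1)^r}{\al}\Big)^{\lfloor m/2\rfloor}
\frac{H(\La)}{\prod_{k=1}^n2\zeta_k}\;\frac{P_\La}{c^\up_\La},
\end{equation}
where $\zeta_0<\dots<\zeta_n$ is the half-path of $\La$, is a singular vector of level $rs/2$ in
$\mathscr F_{r,s}$. For irrational $\al$, it is the only one at this level up to scale.
\end{theorem}

This proves the selection rule conjectured in \cite{DLMscft} and determines all the
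coefficients. We do not carry out a factor-by-factor comparison with the expression proposed
there.

\begin{proof}
Put $u'=u-(\al-1)/2$. Substitution in \eqref{ff} gives
\[
(-1)^lG_{l+1/2}=\sum_{k\ge0}(k+l+1)\,\tp_k\partial_{k+l+1}-[\td_l,\Delta_{u'}].
\]
Since the $\tp_k$ anticommute, $\sum_l(-1)^l\tp_l\,G_{l+1/2}=-\Delta_{u'}$. This is a fermionic
version of the device used in \cite{AMOS} for the Virasoro algebra. Let
$\check x=x+(\al-1)/2$ be the coordinate of the center of the cell $x$. As $\al$ is irrational,
$\check x$ determines the cell, and $\check x+\check y=0$ means $y=\sigma x$.

Let $\sum f_\la(Z)\ket Z_\la$ be a singular vector, with each $f_\la$ antisymmetric. It is
annihilated by $\Delta_{u'}$, so $f_\la(Z)=0$ unless $\sum_i\check z_i=0$. It is also annihilated
by $G_{1/2}=q-\psi^*[\check z]$. By Lemma \ref{lemfer}, this means that for all $\mu$ and
$Z\subset\sA(\mu)$,
\begin{equation}\label{Ghalf}
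\sum_i(-1)^{i-1}f_{\mu+z_i}(Z_i)=\al\sum_{x\in\sA(\mu)\setminus Z}\check x\,\tau^\mu_x\,f_\mu(x,Z).
\end{equation}
If $\omega=\sum_i\check z_i$, only $\check z_i=\omega$ can contribute on the left, and only
$\check x=-\omega$ on the right.

\emph{Support.} Suppose that $\La$, with boxes $\la$ and circles $S$, has a nonzero coefficient.
We claim that for every removable cell $t$ of $\La^\cd$, the image $\sigma t$ is a cell of the
quadrant that is not in $\la$. If $t$ is a circle with $\check t=0$, this is clear. If $t$ is any
other circle, take $\mu=\la$ and $Z=S\setminus\{t\}$ in \eqref{Ghalf}. The right side is nonzero,
which forces $\sigma t\in S$. If $t$ is a box, take $\mu=\la-t$ and $Z=(t,S)$. The left side is
nonzero, which forces $\sigma t$ to be addable to $\la-t$ and different from $t$. The claim
follows.

Consequently $\La^\cd$ fits in the rectangle, and $\sigma(\La^\cd)$ is disjoint from $\La^*$. At
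level $rs/2$, counting cells shows that $\La$ is self-complementary.

\emph{Coefficients.} Take $\La,\mu,y,y'$ as in Lemma \ref{lemflip}, so that
$\check y=\kappa/2$, and let $S'$ be the list of the other circles. Equation \eqref{Ghalf} with
$Z=(y,S')$ and with $Z=(y',S')$ gives
\begin{equation}\label{NSrec}
f_{\mu+y}(S')=\frac{\al\kappa}2\,\tau^\mu_{y'}\,f_\mu(y,y',S'),\qquad
f_{\mu+y'}(S')=\frac{\al\kappa}2\,\tau^\mu_y\,f_\mu(y,y',S').
\end{equation}
The number of circles between $y'$ and $y$ has the parity of $r$. So if $S'$ is decreasing,
sorting $(y,y',S')$ costs the sign $(-1)^r$. The half-paths of $\La_y$ and $\La_{y'}$ have the
extra vertices $\zeta+\al$ and $\zeta+1$. By \eqref{flip}, the coefficients in \eqref{mainNS}
therefore satisfy \eqref{NSrec}. The moves $\sE\sN\leftrightarrow\sD\leftrightarrow\sN\sE$
connect all half-paths, and the factors in \eqref{NSrec} are nonzero. Hence every singular
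vector of level $rs/2$ is a multiple of $F_{r,s}$.

\emph{Existence.} The support argument also applies to $\mathscr F_{-r,-s}$, where $\sigma t$ is
never in the quadrant. That module thus has no singular vector of positive level. The
transposition $a_n\mapsto2\gamma\delta_{n,0}-a_{-n}$, $b_k\mapsto-b_{-k}$ defines a
nondegenerate pairing of $\mathscr F_{-r,-s}$ with $\mathscr F_{r,s}$, under which $G_k$ is
transposed to $G_{-k}$. So the images of the $G_{-k}$ with $k>0$ span every positive level of
$\mathscr F_{r,s}$. This module is then a quotient of the Verma module with the same highest
weight, and the two coincide because their graded dimensions agree. The Verma module in question
has
\[
c=\frac{15}2-3\Big(\al+\frac1\al\Big),\qquad h=\frac{(r\al-s)^2-(\al-1)^2}{8\al},
\]
and it is known to contain a nonzero singular vector of level $rs/2$ \cite{KW}. Hence $F_{r,s}$
is singular.
\end{proof}

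For example, when $r=s=3$ the half-paths are $\sE\sN$, $\sN\sE$ and $\sD$, and
\[
F_{3,3}\propto P_{(1;3)}+\frac{(\al+2)(3\al+1)}{2(\al+1)^3}\,P_{(1;2,1)}
-\frac{3\al+1}{(\al+1)^2}\,P_{(2,1,0;)} .
\]

\appendix

\section{Superpartitions and sJacks: the required results}\label{App}

\subsection{Superpartitions}

A superpartition $\La$ of fermionic degree $m$ consists of a partition $\La^*$ and $m$ of its
addable cells, called circles. Adding these cells gives the partition $\La^\cd$, whose length is
$\ell(\La)$. We write $\La=(\La_1,\dots,\La_m;\La_{m+1},\dots,\La_\ell)$, listing first the rows
of $\La^*$ that end with a circle and then the others, each group in decreasing order. For
$t=(i,j)$, the arm and the leg in a partition $\la$ are $a_\la(t)=\la_i-j$ and
$l_\la(t)=\la'_j-i$. The hook lengths of a box of $\La^*$ are
\begin{equation}\label{hooks}
h^\up_\La(t)=l_{\La^\cd}(t)+\al\big(a_{\La^*}(t)+1\big),\qquad
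h^\dn_\La(t)=l_{\La^*}(t)+1+\al\,a_{\La^\cd}(t).
\end{equation}

\subsection{Jack superpolynomials}

Let the $x_i$ be commuting variables and the $\theta_i$ anticommuting ones. The algebra
$\mathscr R$ is freely generated by the even elements $p_n=\sum_ix_i^n$, $n\ge1$, and the odd
elements $\tp_n=\sum_i\theta_ix_i^n$, $n\ge0$. We use the scalar product for which $\|1\|=1$ and
the adjoints of $p_n$ and $\tp_n$ are $\al n\partial_n$ and $\al\td_n$. It is that of \cite{ADM}
without the sign $(-1)^{\binom m2}$. The adjoint of $q$ is
$q^\perp=\sum_np_{n+1}\td_n=\sum_ix_i\partial_{\theta_i}$.

Let $m_\La$ be the sum of the distinct permutations of
$\theta_1\cdots\theta_mx_1^{\La_1}\cdots x_\ell^{\La_\ell}$. The sJacks are the orthogonal basis
of the form $P_\La=m_\La+\sum_{\Om<\La}c_{\La\Om}m_\Om$, where $\Om\le\La$ means that
$\Om^*\le\La^*$ and $\Om^\cd\le\La^\cd$ in the dominance order.

\subsection{Quoted properties}

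The norm is \cite{DLMeva}
\begin{equation}\label{norm}
\|P_\La\|^2=\al^m\,c^\up_\La/c^\dn_\La .
\end{equation}
The sJacks also satisfy \cite{DLMeva}
\begin{equation}\label{eig}
\Delta P_\La=\sum_{\text{circles }(i,j)}\big(\al(j-1)-(i-1)\big)\,P_\La ,
\end{equation}
where
\[
\Delta=\al\sum_ix_i\theta_i\partial_{x_i}\partial_{\theta_i}
+\sum_{i\ne j}\frac{x_i\theta_j+x_j\theta_i}{x_i-x_j}\,\partial_{\theta_i}.
\]
By the chain rule, the first term of $\Delta$ is
$\al\sum_l\big(l\,\tp_l+\sum_{n\ge1}n\,\tp_{l+n}\partial_n\big)\td_l$. The second is a derivation
that annihilates the $p_n$ and sends $\tp_l$ to $\sum_{n=1}^lp_n\tp_{l-n}-l\,\tp_l$. So the
operator \eqref{Delta} is $\Delta_u=\Delta-um$ in fermionic degree $m$.

Finally, \cite[Proposition 9]{DLMclus}, restated in \cite[Section 3]{GJL}, gives
\begin{align}
\tp_0P_\La&=\sum_{\Om:\ \text{one circle added}}(-1)^{\#}\,\frac{c^\up_\La}{c^\up_\Om}\,P_\Om ,\label{p0}\\
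q^\perp P_\La&=\sum_{\Om:\ \text{one circle turned into a box}}(-1)^{\#}\,
\frac{c^\dn_\Om}{c^\dn_\La}\,P_\Om ,\label{qperp}
\end{align}
where $\#$ is the number of circles in the rows above the modified cell. In those references the
hook ratios are taken only over the boxes above that cell; all other factors equal $1$.

\end{document}
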